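# Two traces generating the W-algebras of the simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give closed formulas for generators of the W-algebras attached to an arbitrary simple Lie algebra and an arbitrary nilpotent element. The finite W-algebra is generated by traces of powers of the matrix of generators against fixed nilpotent matrices. For the affine W-algebra, the power is replaced by an ordered product containing resolvents of the Casimir operator. The resulting vectors are free generators at all but finitely many levels. The prototypes are the Capelli type generators of the center of the universal enveloping algebra, which belong to the principal nilpotent element.

## Introduction

The Capelli determinants for $\mathfrak{gl}_N$ and Itoh's permanents for $\mathfrak{sp}_N$ [I] are explicit generators of the center of the universal enveloping algebra. Each has one expression that makes its invariance evident and another that makes its eigenvalues evident. By Kostant's theorem [K], the center is the finite W-algebra of a principal nilpotent element. Every other nilpotent element $f$ also has a finite W-algebra $U(\mathfrak g,f)$, and each of these has a vertex algebra counterpart, the affine W-algebra $\mathcal W^k(\mathfrak g,f)$ of level $k$. These algebras are defined indirectly, by Hamiltonian reduction, and closed formulas for their generators have been known only for particular families. This paper gives such formulas for all pairs $(\mathfrak g,f)$.

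We first fix the notation. Let $\mathfrak g$ be a complex simple Lie algebra. Normalize the invariant form so that long roots have square length $2$, and let $x_a$, $x^a$ be dual bases. Fix an $\mathfrak{sl}_2$-triple $e,h,f$, and let $\mathfrak g=\bigoplus_{j\in\mathbb Z}\mathfrak g_j$ be the eigenspace decomposition of $\operatorname{ad}h$. Choose bases $z_\alpha$, $z^\alpha$ of $\mathfrak g_1$ with $(f,[z_\alpha,z^\beta])=\delta_{\alpha\beta}$.

Let $\mathcal F$ be the set of fundamental representations of $\mathfrak g$. For $V\in\mathcal F$, let $d=d(V)$ be the largest eigenvalue of $h$ on $V$. An element of $\mathfrak g$ and its action on $V$ are denoted by the same letter. For an element $y\in\mathfrak g^f_{-j}=\mathfrak g^f\cap\mathfrak g_{-j}$ of the centralizer of $f$, write $j=2r+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put
$$
\hat y=(\operatorname{ad}e)^r y,\qquad A=\hat y\,e^{d}\in\operatorname{End}V,\qquad m=d+r+1 .
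$$
Thus $A$ and $m$ depend on $y$ and $V$. Finally, let $X=\sum_a x_a\otimes x^a\in U(\mathfrak g)\otimes\operatorname{End}V$ be the matrix of generators.

**Theorem A.** *The elements*
$$
w(y)=\sum_{V\in\mathcal F}\Big(\operatorname{tr}(X^mA)+\sum_\alpha\operatorname{tr}(X^mz^\alpha A)\,z_\alpha\Big)
$$
*belong to $U(\mathfrak g,f)$. When $y$ runs through a homogeneous basis of $\mathfrak g^f$, the ordered monomials in the $w(y)$ form a basis of $U(\mathfrak g,f)$.*

For the affine case, let $\mathcal V$ be the vacuum module of level $k$, let $\tau$ be its translation operator, and put $\kappa=k+h^\vee$. On $\mathcal V\otimes\operatorname{End}V$ consider the operators
$$
X[-1]\,(v\otimes M)=\sum_a x_a[-1]v\otimes x^aM,\qquad
B(v\otimes M)=\tfrac12\sum_a v\otimes[x_a,[x^a,M]] .
$$
The power $X^m$ is replaced by
$$
\Phi_m=\frac1{m\kappa-B}\big(\kappa\tau+X[-1]\big)\cdots\frac1{2\kappa-B}\big(\kappa\tau+X[-1]\big)\frac1{\kappa-B}\big(\kappa\tau+X[-1]\big)\,\big(|0\rangle\otimes1\big).
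$$
The following is our main theorem. The $\psi_\alpha$ are the neutral free fields attached to the $z_\alpha$ (see Section 3).

**Theorem B.** *For all but finitely many $k\in\mathbb C$, the vectors*
$$
W(y)=\sum_{V\in\mathcal F}m!\,\kappa^m\Big(\operatorname{tr}(\Phi_mA)-\sum_\alpha\sum_{q=0}^m\operatorname{tr}(\Phi_{m-q}z^\alpha A)\,\psi_\alpha[-q-1]\Big)
$$
*are cocycles of the Drinfeld–Sokolov complex. When $y$ runs through a homogeneous basis of $\mathfrak g^f$, their classes freely generate $\mathcal W^k(\mathfrak g,f)$.*

If $f$ is even, that is, if $\mathfrak g_1=0$, each generator is just a sum of traces. The set $\mathcal F$ can often be made much smaller. For instance, the principal W-algebra of type $E_8$ is freely generated, for all but finitely many $k$, by one corner entry of each of the $248\times248$ matrices
$$
\Phi_{60},\ \Phi_{66},\ \Phi_{70},\ \Phi_{72},\ \Phi_{76},\ \Phi_{78},\ \Phi_{82},\ \Phi_{88}.
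$$

The excluded levels in Theorem B are the zeros and poles of explicit rational functions of $k$ (Theorem 3.2). They include the critical level, and we make no claim at these levels. For the principal W-algebra of $\mathfrak{sp}_N$ we list a finite set containing them (Theorem 3.4).

We now describe earlier work. Explicit generators of finite W-algebras were found in type $A$ by Brundan and Kleshchev [BK], for families of nilpotent elements in the other classical types in [Br] and [LPTTW], and for minimal nilpotent elements by Premet [P2]. For affine W-algebras there are the Miura operators of Fateev and Lukyanov for principal nilpotent elements in types $A$ and $D$ [FL], [LF], the column-determinant of Arakawa and Molev for rectangular nilpotent elements in type $A$ [AM], and the formulas of Kac and Wakimoto for minimal nilpotent elements [KW]. The principal W-algebras of types $E_6,E_7,E_8,F_4$ were recently studied by a computational method in [IIM]. For the Poisson limits, a general formula is given in [DKV1].

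The closest work to Theorem A is that of De Sole, Kac and Valeri [DKV2]. They attach to any representation a Lax operator with coefficients in $U(\mathfrak g,f)$. Our $w(y)$ with $j$ even are essentially built from coefficients of the inverses of these operators, and the shift matrix of Section 2.2 is theirs. To our knowledge, the generation theorem and the elements with $j$ odd are new.

The series $\sum_m\Phi_mu^m$ is, up to a power of $u$, an intertwining operator between Weyl modules applied to lowest degree vectors, and its recursion is a form of the Knizhnik–Zamolodchikov equation [TK], [EFK]. The idea of applying the Drinfeld–Sokolov reduction to such operators comes from conformal field theory; see for example [FGPP]. What we add is that finitely many explicit entries freely generate the whole W-algebra, for every $(\mathfrak g,f)$.

## 1. Corner entries on the Slodowy slice

We start with the commutative case, to which both theorems will be reduced.

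**1.1.** Put
$$
\mathfrak n=\bigoplus_{j\ge1}\mathfrak g_j,\qquad \mathfrak m=\bigoplus_{j\ge2}\mathfrak g_j,\qquad \chi=(f,\cdot).
$$
Choose a Cartan subalgebra containing $h$, and positive roots for which $h$ is dominant. For a finite-dimensional irreducible module $V$, let $V_i$ be the $i$-eigenspace of $h$.

The operator $e^d$ maps $V_{-d}$ onto $V_d$ and kills the other eigenspaces. Hence $A$ maps $V_{-d}$ into $V_{d-\varepsilon}$ and kills the other eigenspaces. It follows that
$$
Ax=0\quad(x\in\mathfrak n),\qquad xA=0\quad(x\in\mathfrak m),\qquad xx'A=0\quad(x,x'\in\mathfrak n).\tag{1.1}
$$
We also record the identity
$$
\sum_\alpha\chi([x,z_\alpha])\,z^\alpha=-x\qquad(x\in\mathfrak g_1).\tag{1.2}
$$

Call a finite set $\mathcal F$ of finite-dimensional irreducible modules *separating* if, for every $j$ and every nonzero $y\in\mathfrak g^f_{-j}$, some $V\in\mathcal F$ satisfies $\hat yV_d\ne0$. We prove Theorems A and B for every separating set.

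**Lemma 1.1.** (1) *The set of fundamental representations is separating.*

(2) *If $\mathfrak g$ is exceptional and $f$ is principal, one nontrivial module of the smallest dimension forms a separating set.*

*Proof.* (1) If $y\neq0$, then $\hat y$ is a nonzero element of $\mathfrak g_{-\varepsilon}$. An element killing the highest weight vectors of all fundamental representations lies in the span $\mathfrak n_+$ of the positive root vectors. This settles the case $\varepsilon=1$. The elements of $\mathfrak g_0$ that kill every $V_d$ form an ideal of the reductive algebra $\mathfrak g_0$. This ideal lies in $\mathfrak n_+$, so it is zero. This settles the case $\varepsilon=0$.

(2) Here $j=2r$ for an exponent $r$, and $\hat y$ lies in the Cartan subalgebra. Write $h=\sum_i\rho_i\alpha_i^\vee$ and $\hat y=\sum_ic_i\alpha_i^\vee$. The relation $[e,[f,\hat y]]=r(r+1)\hat y$ reads
$$
\rho_i\,\alpha_i(\hat y)=r(r+1)\,c_i\qquad\text{for all }i.\tag{1.3}
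$$
The highest weight of $V$ is a fundamental weight $\omega_{i_0}$ at an end of the Dynkin diagram, and $\hat y$ acts on $V_d$ by $c_{i_0}$. Suppose that $c_{i_0}=0$. Then (1.3) makes the coefficients vanish one after another along the diagram. For $G_2$ and $F_4$ this gives $\hat y=0$.

In type $E$, use Bourbaki's numbering, so that $i_0\ne2$. The coefficients vanish up to and including the branch node $4$. Then (1.3) at node $2$ becomes $2\rho_2c_2=r(r+1)c_2$. For $E_6,E_7,E_8$ we have $2\rho_2=44,98,272$, and none of these equals $r(r+1)$ for an exponent $r$. Hence $c_2=0$. Now (1.3) at node $4$ and along the remaining leg gives $\hat y=0$. ∎

For the adjoint representation of $E_8$ we have $d=58$, so $m=59+r$. This gives the list in the Introduction.

**1.2.** The main calculation takes place inside representations of $\mathfrak{sl}_2$.

**Lemma 1.2.** *Let $Z\in\mathfrak g^e_j=\mathfrak g^e\cap\mathfrak g_j$ with $j=2r+\varepsilon$, and put $\hat Z=(\operatorname{ad}f)^rZ$. For $v\in V_{d-\varepsilon}$ we have*
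$$
\sum_{a+b=d+r}f^aZf^b\,v=(-1)^r\,\frac{(d+r+1)!\,(j-r)!}{d!\,(j+1)!}\;f^d\hat Zv .
$$

*Proof.* Put $Z_i=(\operatorname{ad}f)^iZ$. Moving the powers of $f$ to the left, we get
$$
\sum_{a+b=d+r}f^aZf^b=\sum_{i=0}^{d+r}(-1)^i\binom{d+r+1}{i+1}f^{d+r-i}Z_i .
$$
We have $Z_iv=0$ for $i<r$ by degree, and $Z_i=0$ for $i>j$. So only the terms $i=r+s$ with $0\le s\le\min(d,j-r)$ remain.

For $u\in V_{d-2s}$ we have
$$
f^{d-s}u=\frac{(d-s)!}{s!\,d!}\,f^de^su .
$$
Indeed, this is the usual formula on an irreducible $\mathfrak{sl}_2$-summand of highest weight $d$, and both sides vanish on the smaller summands. Since $ev=0$, we also have
$$
e^sZ_{r+s}v=\big((\operatorname{ad}e)^sZ_{r+s}\big)v=\frac{(r+s)!\,(j-r)!}{r!\,(j-r-s)!}\,\hat Zv\qquad(0\le s\le j-r).\tag{1.4}
$$
Hence the left-hand side of the lemma equals
$$
(-1)^r\frac{(d+r+1)!}{d!\,r!}\sum_{s=0}^{\min(d,\,j-r)}\binom{j-r}{s}\frac{(-1)^s}{r+s+1}\;f^d\hat Zv .
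$$
If $j-r\le d$, the sum is $\int_0^1t^r(1-t)^{j-r}dt=r!\,(j-r)!/(j+1)!$, as required. If $j-r>d$, then $Z_jv\in V_{d-2(j-r)}=0$. By (1.4) this gives $\hat Zv=0$, and both sides vanish. ∎

**1.3.** Let $S=f+\mathfrak g^e$ be the Slodowy slice. Grade $\mathbb C[S]$ so that the linear functions on $\mathfrak g^e_j$ have degree $j+2$. For $x\in\mathfrak g_i$, the function $(x,\cdot)$ on $S$ is then homogeneous of degree $2-i$.

We use the following criterion. Suppose that each $y\in\mathfrak g^f_{-j}$ is assigned, linearly in $y$, a homogeneous function $s(y)\in\mathbb C[S]$ of degree $j+2$. Suppose that for every $j$ the pairing
$$
\mathfrak g^f_{-j}\times\mathfrak g^e_j\to\mathbb C,\qquad (y,Z)\mapsto\frac{\partial}{\partial t}\,s(y)(f+tZ)\Big|_{t=0}\tag{1.5}
$$
is nondegenerate. Then the $s(y)$, for $y$ in a homogeneous basis, freely generate $\mathbb C[S]$. This follows by induction on the degree, since $s(y)$ is its linear part plus a polynomial in coordinates of lower degree.

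**Proposition 1.3.** *Let $\mathcal F$ be separating. The functions*
$$
s(y)(Y)=\sum_{V\in\mathcal F}\operatorname{tr}(Y^mA)\qquad(Y\in S)
$$
*are homogeneous of degree $j+2$, and their pairings (1.5) are nondegenerate. Hence they freely generate $\mathbb C[S]$.*

*Proof.* The function $Y\mapsto\operatorname{tr}(Y^mA)$ on $\mathfrak g$ is an element of $S^m(\mathfrak g)$ of $h$-weight $2d-\varepsilon$. So its restriction to $S$ has degree $2m-2d+\varepsilon=j+2$.

The operator $e^df^d$ is $(d!)^2$ on $V_d$ and zero on the other eigenspaces. By Lemma 1.2, the pairing is therefore
$$
(-1)^r\sum_{V\in\mathcal F}\gamma_V\operatorname{tr}_{V_d}(\hat Z\hat y)
$$
with positive numbers $\gamma_V$.

Choose a compact form of $\mathfrak g$ whose antilinear anti-involution $*$ satisfies $e^*=f$, and make all the $V$ unitary. Given $y\ne0$, take $Z=y^*\in\mathfrak g^e_j$. Then $\hat Z=(-1)^r\hat y^*$, and the pairing equals $\sum_V\gamma_V\operatorname{tr}_{V_d}(\hat y^*\hat y)$. This is positive because $\mathcal F$ is separating. Since $\dim\mathfrak g^f_{-j}=\dim\mathfrak g^e_j$, the pairing is nondegenerate. ∎

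## 2. The case of the finite W-algebras

**2.1.** Let $I$ be the left ideal of $U(\mathfrak g)$ generated by the elements $x-\chi(x)$ with $x\in\mathfrak m$. The finite W-algebra is
$$
U(\mathfrak g,f)=(U(\mathfrak g)/I)^{\operatorname{ad}\mathfrak n},
$$
with the product induced from $U(\mathfrak g)$. It carries the Kazhdan filtration, in which $\mathfrak g_i$ has degree $2-i$.

**Theorem 2.1** ([P1], [GG]). *Restriction of symbols to $S$ is an isomorphism of graded algebras $\operatorname{gr}U(\mathfrak g,f)\to\mathbb C[S]$.*

*Proof of Theorem A.* Let $\operatorname{ad}x$ act on the factor $U(\mathfrak g)$. The invariance of $\sum x_a\otimes x^a$ gives $(\operatorname{ad}x)X=Xx-xX$. Hence, for any $M\in\operatorname{End}V$,
$$
(\operatorname{ad}x)\operatorname{tr}(X^mM)=\operatorname{tr}\big(X^m(xM-Mx)\big).
$$
Let $x\in\mathfrak n$. By (1.1), $\operatorname{ad}x$ kills $\operatorname{tr}(X^mz^\alpha A)$. So it sends the summand of $w(y)$ belonging to $V$ to
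$$
\operatorname{tr}(X^mxA)+\sum_\alpha\operatorname{tr}(X^mz^\alpha A)\,[x,z_\alpha].
$$
Modulo $I$ we may replace $[x,z_\alpha]$ by $\chi([x,z_\alpha])$. If $x\in\mathfrak m$, both terms vanish. If $x\in\mathfrak g_1$, they cancel by (1.2). Thus $w(y)\in U(\mathfrak g,f)$.

The Kazhdan degree of $w(y)$ is at most $j+2$. The functions $(z_\alpha,\cdot)$ vanish on $S$, so the symbol of $w(y)$ restricts to $s(y)$. The theorem now follows from Proposition 1.3 and Theorem 2.1. ∎

**2.2.** Like the Capelli determinant, $w(y)$ has a second expression, with diagonal shifts, from which eigenvalues can be read off. For simplicity let $f$ be even, so that $\mathfrak n=\mathfrak m$ and $U(\mathfrak g)/I\cong U(\mathfrak g_{\le0})$. Take the $x_a$ homogeneous, and put
$$
X_{\le0}=\sum_{x_a\in\mathfrak g_{\le0}}x_a\otimes x^a,\qquad D=\sum_{x_a\in\mathfrak n}x^ax_a\in\operatorname{End}V .
$$

**Proposition 2.2** (cf. [DKV2]). *For $v\in V_d$ and $i\ge0$ we have $X^iv\equiv(X_{\le0}+f-D)^iv$ modulo $I\otimes V$.*

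*Proof.* Put $u=X^iv$. For $x\in\mathfrak n$ we have $xv=0$, so $(\operatorname{ad}x)u=-(1\otimes x)u$. Hence $(x\otimes1)u\equiv\chi(x)u-(1\otimes x)u$, and
$$
\sum_{x_a\in\mathfrak n}(x_a\otimes x^a)\,u\equiv(f-D)u .
$$
Now use induction on $i$. ∎

Suppose that $f$ is principal. Then the center of $U(\mathfrak g)$ maps isomorphically onto $U(\mathfrak g,f)$ [K]. The composite of this map with the projection $U(\mathfrak g_{\le0})\to U(\mathfrak g_0)$ is the Harish-Chandra projection.

Let $\lambda$ be the highest weight of $V$. On the weight space of weight $\nu$, the operator $2D$ is the scalar $(\lambda,\lambda+2\rho)-(\nu,\nu+2\rho)$. Proposition 2.2 therefore gives the following.

**Corollary 2.3.** *Let $f$ be principal and let $P$ be a polynomial. The central element corresponding to $\operatorname{tr}(P(X)e^d)$ acts on a module of highest weight $\Lambda$ by the scalar $\operatorname{tr}(P(f+\Theta)e^d)$. Here $\Theta$ acts on the weight space of weight $\nu$ by*
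$$
(\Lambda+\rho,\nu)+\tfrac12(\nu,\nu)-\tfrac12(\lambda,\lambda+2\rho).
$$

*Remark.* Let $\mathfrak g=\mathfrak{sp}_N$ with $N=2n$, and let $V=\mathbb C^N$. In the notation of [I] we have $X=\frac12\,{}^tF$. The diagonal entries of $2\Theta+n$ are $\pm l_1,\dots,\pm l_n$, where $l_i=\Lambda_i+n+1-i$. So the corner entry of $P({}^tF+n)$ gives, up to a nonzero constant, the divided difference of $P$ at these points. For $P(u)=u\prod_{i=1}^{n+s-1}(u^2-i^2)$, this divided difference is the factorial complete symmetric polynomial $h_s(l_1^2,\dots,l_n^2\mid 1^2,2^2,\dots)$. That is the eigenvalue of Itoh's permanent $D_{2s}(0)$; see [I] and [MN]. Thus these permanents are corner entries of the kind used in Theorem A.

## 3. The case of the affine W-algebras

We recall the definition, state the main theorem in a sharper form, and give two complements. The proofs are in Section 4.

**3.1.** All fields are expanded as $a(z)=\sum_pa[p]z^{-p-1}$. On the vacuum module $\mathcal V$ we have
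$$
[x[p],x'[q]]=[x,x'][p+q]+pk\,(x,x')\,\delta_{p+q,0},\qquad[\tau,x[p]]=-p\,x[p-1].
$$
Let $\mathcal N$ be the vertex algebra of even free fields $\psi_x$, linear in $x\in\mathfrak g_1$, with
$$
[\psi_x[p],\psi_{x'}[q]]=-\chi([x,x'])\,\delta_{p+q,-1}.
$$
Put $\psi_\alpha=\psi_{z_\alpha}$, and put $\psi_x=0$ for $x\in\mathfrak m$. The fields
$$
J_x(z)=x(z)+\psi_x(z)-\chi(x)\qquad(x\in\mathfrak n)
$$
satisfy the relations of the loop algebra of $\mathfrak n$.

For a homogeneous basis $u_\beta$ of $\mathfrak n$, let $\mathcal G$ be the vertex algebra of odd ghost fields $b_\beta=b_{u_\beta}$ and $c^\beta$, with anticommutator $[b_\beta[p],c^\gamma[q]]=\delta_{\beta\gamma}\delta_{p+q,-1}$. The Drinfeld–Sokolov complex is $\mathcal C=\mathcal V\otimes\mathcal N\otimes\mathcal G$. Its differential $Q$ is the residue of
$$
\sum_\beta J_{u_\beta}(z)c^\beta(z)-\frac12\sum_{\beta,\gamma}:b_{[u_\beta,u_\gamma]}(z)c^\beta(z)c^\gamma(z): .
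$$
By definition, $\mathcal W^k(\mathfrak g,f)=H^0(\mathcal C,Q)$. This is the construction of [KRW] applied to the conjugate element $-f$. The conformal weight of $x[-p]$ is $p-i/2$ for $x\in\mathfrak g_i$, and that of $\psi_x[-p]$ is $p-1/2$.

A family of vectors *freely generates* a vertex algebra if the ordered monomials in their negative modes, applied to the vacuum, form a basis.

**Theorem 3.1** ([KW, Theorem 4.1]; see also [DK]). *For every $k$, the vertex algebra $\mathcal W^k(\mathfrak g,f)$ is freely generated by homogeneous vectors, of which exactly $\dim\mathfrak g^f_{-j}$ have weight $1+j/2$.*

**3.2.** Fix a separating set $\mathcal F$. The eigenvalues of $B$ on $\operatorname{End}V$ are the numbers $\frac12(\nu,\nu+2\rho)$, where $\nu$ runs over the highest weights of the summands of $\operatorname{End}V$. Call $\kappa$ *nonresonant* if $i\kappa-B$ is invertible for every $V\in\mathcal F$ and every $i$ from $1$ up to the largest $m$ occurring for $V$. Only finitely many $\kappa$ are resonant, and they are nonnegative rational numbers.

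For $Y\in\mathfrak g$, define matrices $\varphi_i(Y)\in\operatorname{End}V$ by
$$
\varphi_0(Y)=1,\qquad\varphi_i(Y)=\Big(1-\frac{B}{i\kappa}\Big)^{-1}\big(Y\varphi_{i-1}(Y)\big).
$$
Let $\Delta_j(\kappa)$ be the determinant, in fixed bases, of the pairing (1.5) for the functions
$$
s_\kappa(y)(Y)=\sum_{V\in\mathcal F}\operatorname{tr}(\varphi_m(Y)A).
$$
It is a rational function of $\kappa$.

**Theorem 3.2.** *Let $\kappa$ be nonresonant. Then each $W(y)$ is a cocycle of weight $1+j/2$. If moreover $\Delta_j(\kappa)\ne0$ for all $j$, the classes of the $W(y)$, for $y$ in a homogeneous basis of $\mathfrak g^f$, freely generate $\mathcal W^k(\mathfrak g,f)$. None of the functions $\Delta_j$ is identically zero.*

Theorem B follows at once.

*Remark.* For even $f$, the proofs show that the generators lie in $U(\mathfrak g)^{\mathfrak n}$ and $\mathcal V^{\mathfrak n[t]}$. Hence $U(\mathfrak g,f)$ is a quotient of $U(\mathfrak g)^{\mathfrak n}$. At the levels of Theorem 3.2, $\mathcal W^k(\mathfrak g,f)$ is a quotient of the vertex algebra $\mathcal V^{\mathfrak n[t]}$.

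**3.3.** Let $f$ be even. For a subalgebra $\mathfrak a\subset\mathfrak g$, put $U_-(\mathfrak a)=U(t^{-1}\mathfrak a[t^{-1}])$.

By [KW], every class in $\mathcal W^k(\mathfrak g,f)$ has a unique representative in the vertex subalgebra generated by certain fields $\tilde x(z)$, $x\in\mathfrak g_{\le0}$. Here $\tilde x(z)$ is $x(z)$ plus a normally ordered expression bilinear in the ghosts. This subalgebra is an affine vertex algebra of $\mathfrak g_{\le0}$, with underlying space $U_-(\mathfrak g_{\le0})$. The *Miura map* is the projection of the representative to $U_-(\mathfrak g_0)$. For principal $f$, it is the free field realization of the W-algebra.

Our generators can be brought to this form by reordering alone. Write
$$
\mathcal V=U_-(\mathfrak n)\,U_-(\mathfrak g_0)\,U_-(\mathfrak g_{<0})\,|0\rangle .
$$
Define $\Pi:\mathcal V\to U_-(\mathfrak g_0)$ by applying the character $x[-p]\mapsto\chi(x)\delta_{p,1}$ to the first factor and the augmentation to the third.

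**Proposition 3.3.** *For even $f$, the Miura image of the class of $W(y)$ is $\Pi(W(y))$.*

**3.4.** We return to $\mathfrak{sp}_N$ in the split realization of [I], with $N=2n$ and $V=\mathbb C^N$. Take $f$ principal, with its nonzero entries just below the diagonal. Let $M'$ denote the adjoint of a matrix $M$ with respect to the symplectic form. Then
$$
X[-1]=\tfrac12\,{}^tF[-1],\qquad B(M)=\tfrac12\big((N+1)M-M'-(\operatorname{tr}M)\,1\big).
$$

**Theorem 3.4.** *Suppose that $\kappa=k+n+1$ is different from $0$, $n/i$ and $(n+1)/i$ for $1\le i\le 2N-1$. Then the $(N,1)$ entries of*
$$
\Phi_{N+1},\ \Phi_{N+3},\ \dots,\ \Phi_{2N-1}
$$
*freely generate the principal W-algebra of $\mathfrak{sp}_N$ of level $k$.*

## 4. Proof of the main theorem

Throughout this section $\kappa$ is nonresonant. For $\Phi\in\mathcal V\otimes\operatorname{End}V$ and $x\in\mathfrak g$, the modes $x[p]$ act on the first factor. The products $x\Phi$ and $\Phi x$ are taken in the second factor.

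**4.1.** Put $\Phi_0=|0\rangle\otimes1$, and $\Phi_i=0$ for $i<0$. By definition,
$$
(i\kappa-B)\Phi_i=(\kappa\tau+X[-1])\Phi_{i-1}.\tag{4.1}
$$
This also holds for $i=0$, because $B(1)=0$. The resolvents are chosen so that the following relations hold.

**Lemma 4.1.** *For $x\in\mathfrak g$ and $p\ge1$ we have*
$$
x[0]\Phi_i=\Phi_ix-x\Phi_i,\qquad x[p]\Phi_i=\Phi_{i-p}\,x .
$$

*Proof.* The operators $\tau$, $X[-1]$ and $B$ commute with the diagonal action of $\mathfrak g$ on $\mathcal V\otimes\operatorname{End}V$. So $\Phi_i$ is invariant, which is the first relation.

Let $C$ be the scalar by which $\sum x_ax^a$ acts on $V$. Then $B(M)=CM-\sum_ax^aMx_a$. Hence
$$
B(Mx)=B(M)x-\sum_ax^aM[x,x_a].\tag{4.2}
$$
Since $B(x)=h^\vee x$, the case $M=1$ gives
$$
\sum_ax^a[x,x_a]=-h^\vee x.\tag{4.3}
$$

We prove the second relation for $p=1$ by induction on $i$. It is clear for $i=0$. Let $i\ge1$, and write $\Phi=\Phi_{i-1}$. The commutation relations give
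$$
x[1](\kappa\tau+X[-1])\Phi=(\kappa\tau+X[-1])\,x[1]\Phi+\kappa\,x[0]\Phi+\sum_ax^a\big([x,x_a][0]\Phi\big)+k\,x\Phi .
$$
By the induction hypothesis and (4.1), the first term on the right is $\big((i-1)\kappa\Phi-B\Phi\big)x$. By the first relation and (4.3), the other terms add up to
$$
\kappa(\Phi x-x\Phi)+\sum_ax^a\Phi[x,x_a]+h^\vee x\Phi+k\,x\Phi=\kappa\,\Phi x+\sum_ax^a\Phi[x,x_a].
$$
By (4.2), the total is $(i\kappa-B)(\Phi x)$. On the other hand, $x[1]$ commutes with $B$, so the left-hand side is $(i\kappa-B)\,x[1]\Phi_i$. Since $i\kappa-B$ is invertible, we get $x[1]\Phi_i=\Phi_{i-1}x$.

If the relation holds for $p$, then
$$
[x,x'][p+1]\,\Phi_i=\big(x[1]x'[p]-x'[p]x[1]\big)\Phi_i=\Phi_{i-p-1}\,[x,x'].
$$
As $\mathfrak g=[\mathfrak g,\mathfrak g]$, it holds for $p+1$. ∎

**4.2.** We can now check that the $W(y)$ are cocycles.

**Lemma 4.2.** *The vector $W(y)$ is killed by $J_x[p]$ for all $x\in\mathfrak n$ and $p\ge0$. It is a cocycle of weight $1+j/2$.*

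*Proof.* Fix $V\in\mathcal F$, $x\in\mathfrak n$ and $p\geq 0$. By Lemma 4.1 and (1.1),
$$
x[p]\operatorname{tr}(\Phi_mA)=\operatorname{tr}(\Phi_{m-p}\,xA),\qquad x[p]\operatorname{tr}(\Phi_{m-q}z^\alpha A)=0 .
$$
This includes the case $p=0$, because $Ax=0$. If $x\in\mathfrak m$, then $J_x[p]=x[p]$ and $xA=0$, so we are done.

Let $x\in\mathfrak g_1$. The operator $\psi_x[p]$ kills $\operatorname{tr}(\Phi_mA)$. It sends the second part
$$
-\sum_{\alpha,q}\operatorname{tr}(\Phi_{m-q}z^\alpha A)\,\psi_\alpha[-q-1]
$$
to
$$
\sum_\alpha\chi([x,z_\alpha])\operatorname{tr}(\Phi_{m-p}z^\alpha A)=-\operatorname{tr}(\Phi_{m-p}\,xA),
$$
by (1.2). So the two contributions cancel.

For $a\in\mathcal V\otimes\mathcal N$ we have
$$
Q(a\otimes|0\rangle)=\sum_\beta\sum_{p\ge0}J_{u_\beta}[p]a\otimes c^\beta[-p-1]|0\rangle .
$$
Hence $W(y)$ is a cocycle.

The vector $\operatorname{tr}(\Phi_mA)$ has degree $m$ and $h[0]$-eigenvalue $2d-\varepsilon$. Its weight is therefore $m-d+\varepsilon/2=1+j/2$. The other terms occur only for $\varepsilon=1$, and have weight $(m-q-d)+(q+\frac12)=1+j/2$. ∎

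**4.3.** For a vertex superalgebra $\mathcal A$, let $R(\mathcal A)$ be its quotient by the span of the vectors $a[-2]a'$. This is a supercommutative algebra with product $a[-1]a'$, and the image of $\tau$ is zero in it.

The algebra $R(\mathcal C)$ is free supercommutative on the generators $x$, $\psi_x$, $b_\beta$, $c^\beta$. Define a homomorphism
$$
\sigma:R(\mathcal C)\to\mathbb C[S]
$$
by sending $x\in\mathfrak g$ to $(x,\cdot)$ and the other generators to $0$. It sends weight $w$ to degree $2w$.

The differential $Q$ induces a derivation of $R(\mathcal C)$. The images of $x$, $\psi_x$ and $c^\beta$ lie in the ideal generated by the ghosts. Modulo this ideal, the image of $b_\beta$ is $u_\beta+\psi_{u_\beta}-\chi(u_\beta)$. This is killed by $\sigma$, because $(u_\beta,Y)=\chi(u_\beta)$ for $Y\in S$. Hence $\sigma Q=0$, and we obtain a homomorphism
$$
\sigma:R\big(\mathcal W^k(\mathfrak g,f)\big)\to\mathbb C[S].
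$$

**Lemma 4.3.** *Take homogeneous vectors of $\mathcal W^k(\mathfrak g,f)$, of which exactly $\dim\mathfrak g^f_{-j}$ have weight $1+j/2$ for each $j$. If their images under $\sigma$ generate $\mathbb C[S]$, they freely generate $\mathcal W^k(\mathfrak g,f)$.*

*Proof.* Write $\mathcal W=\mathcal W^k(\mathfrak g,f)$. By Theorem 3.1, $R(\mathcal W)$ is generated by elements of the same degrees as the coordinates on $S$, after doubling weights. So each graded component of $R(\mathcal W)$ has dimension at most that of the corresponding component of $\mathbb C[S]$. As $\sigma$ is surjective, it is an isomorphism. Thus the given vectors generate $R(\mathcal W)$.

The associated graded algebra of $\mathcal W$ for Li's filtration is commutative, and it is generated by $R(\mathcal W)$ as a differential algebra [L]. This filtration is finite on each weight space. Hence the ordered monomials in the negative modes of the given vectors span $\mathcal W$. By Theorem 3.1, their number in each weight equals the dimension of that weight space. So they form a basis. ∎

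*Proof of Theorem 3.2.* The first assertion is Lemma 4.2.

Apply $\sigma$ to (4.1). It kills the term with $\tau$ and turns $X[-1]$ into multiplication by $Y\in S$. So $i!\,\kappa^i\sigma(\Phi_i)=\varphi_i$. Since $\sigma$ also kills the terms containing $\psi_\alpha$, we get
$$
\sigma(W(y))=s_\kappa(y).
$$
If all $\Delta_j(\kappa)$ are nonzero, these functions generate $\mathbb C[S]$ by the criterion of Section 1.3. Lemma 4.3 then gives the second assertion.

Finally, $\varphi_i(Y)\to Y^i$ as $\kappa\to\infty$. Thus $\Delta_j(\kappa)$ tends to the determinant of the pairing in Proposition 1.3, which is nonzero. ∎

This completes the proof of Theorem B.

**4.4.** *Proof of Proposition 3.3.* Let $\langle\,\cdot\,\rangle:\mathcal C\to\mathcal V$ be the coefficient of the ghost vacuum. It vanishes on the image of every normally ordered product of ghost modes that contains a negative mode.

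In the cubic part of $Q$, the three mode indices add up to $-2$, so one of them is negative. In a term $J_{u_\beta}[p]c^\beta[-p-1]$, the ghost mode is nonnegative only when $p<0$. Hence
$$
\langle Q\,\mathcal C\rangle\subset\sum_{x\in\mathfrak n,\ p<0}J_x[p]\,\mathcal V .
$$
The right-hand side is killed by $\Pi$. Therefore $\Pi\langle a\rangle$ depends only on the class of a cocycle $a$.

In the same way, $\langle\tilde x[-p]a\rangle=x[-p]\langle a\rangle$ for $p\ge1$. So on the subalgebra generated by the fields $\tilde x$, the map $\Pi\langle\,\cdot\,\rangle$ is the projection $U_-(\mathfrak g_{\le0})\to U_-(\mathfrak g_0)$. Thus $\Pi\langle\,\cdot\,\rangle$ is the Miura map. Since $\langle W(y)\rangle=W(y)$, the proposition follows. ∎

**4.5.** *Proof of Theorem 3.4.* The operator $B$ acts by $0$ on scalar matrices, by $n+1$ on $\mathfrak{sp}_N$, and by $n$ on traceless matrices with $M'=M$. So $\Phi_1,\dots,\Phi_{2N-1}$ are defined under our assumption on $\kappa$.

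Here $d=N-1$, and the exponents are $r=1,3,\dots,N-1$. The $(N,1)$ entry of $\Phi_{N+r}$ is a nonzero multiple of $\operatorname{tr}(\Phi_{N+r}e^d)$. By the proof of Lemma 4.2, it is a cocycle of weight $r+1$. By Lemma 4.3 and the criterion of Section 1.3, it suffices to show that the $(N,1)$ entry of $\varphi_{N+r}$ has a nonzero linear part on the line $\mathfrak g^e_{2r}$.

Put $Y=f+tZ$ with $0\ne Z\in\mathfrak g^e_{2r}$, and calculate modulo $t^2$. By homogeneity, $\operatorname{tr}Y^i=0$ for $i\geq1$ unless $i=r+1$. The trace $p=\operatorname{tr}Y^{r+1}$ is a nonzero multiple of $t$, because the power sums of degrees $2,4,\dots,N$ are coordinates on $S$ [K].

Odd powers of $Y$ lie in $\mathfrak{sp}_N$, and even powers satisfy $M'=M$. Put $b_i=n+1$ for odd $i$, and $b_i=n$ for even $i$. In the recursion for $\varphi_i$, the resolvent then acts as the scalar $(1-b_i/i\kappa)^{-1}$ at each step except $i=r+1$. At that step, separating the scalar part $p/N$ gives
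$$
\Big(1-\frac B{i\kappa}\Big)^{-1}Y^{i}=\Big(1-\frac n{i\kappa}\Big)^{-1}\Big(Y^{i}-\frac p{2i\kappa}\Big).
$$
Since $r+1$ is even, the extra term has the same parity as the main term at all later steps. Therefore
$$
\varphi_{N+r}(Y)=\prod_{i=1}^{N+r}\Big(1-\frac{b_i}{i\kappa}\Big)^{-1}\cdot\Big(Y^{N+r}-\frac{p}{2(r+1)\kappa}\,Y^{N-1}\Big).
$$

The matrix $Y$ is the sum of $f$ and an upper triangular matrix. So the $(N,1)$ entry of $(u-Y)^{-1}$ is $\gamma/\det(u-Y)$, where $\gamma=(f^{N-1})_{N1}\ne0$. Expanding in $u^{-1}$, we find that the $(N,1)$ entries of $Y^{N-1}$ and $Y^{N+r}$ are $\gamma$ and $\gamma p/(r+1)$. Hence
$$
\varphi_{N+r}(Y)_{N1}=\frac{\gamma\,p}{r+1}\Big(1-\frac1{2\kappa}\Big)\prod_{i=1}^{N+r}\Big(1-\frac{b_i}{i\kappa}\Big)^{-1}.
$$
This is nonzero, because $\kappa=1/2=n/N$ is among the excluded values. ∎

## References

[AM] T. Arakawa and A. Molev, *Explicit generators in rectangular affine W-algebras of type A*, Lett. Math. Phys. 107 (2017).

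[Br] J. Brown, *Twisted Yangians and finite W-algebras*, Transform. Groups 14 (2009).

[BK] J. Brundan and A. Kleshchev, *Shifted Yangians and finite W-algebras*, Adv. Math. 200 (2006).

[DK] A. De Sole and V. G. Kac, *Finite vs affine W-algebras*, Jpn. J. Math. 1 (2006).

[DKV1] A. De Sole, V. G. Kac and D. Valeri, *Structure of classical (finite and affine) W-algebras*, J. Eur. Math. Soc. 18 (2016).

[DKV2] A. De Sole, V. G. Kac and D. Valeri, *A Lax type operator for quantum finite W-algebras*, Selecta Math. 24 (2018).

[EFK] P. Etingof, I. Frenkel and A. Kirillov, Jr., *Lectures on Representation Theory and Knizhnik–Zamolodchikov Equations*, Amer. Math. Soc., 1998.

[FL] V. A. Fateev and S. L. Lukyanov, *The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry*, Internat. J. Modern Phys. A 3 (1988).

[FGPP] P. Furlan, A. Ch. Ganchev, R. Paunov and V. B. Petkova, *Solutions of the Knizhnik–Zamolodchikov equation with rational isospins and the reduction to the minimal models*, Nuclear Phys. B 394 (1993).

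[GG] W. L. Gan and V. Ginzburg, *Quantization of Slodowy slices*, Int. Math. Res. Not. (2002).

[IIM] D. Ide, K. Ito and S. Miyazaki, *Free field realization of W-algebra associated with exceptional Lie algebras*, arXiv:2609.14345.

[I] M. Itoh, *Two permanents in the universal enveloping algebras of the symplectic Lie algebras*, arXiv:0710.0265.

[KRW] V. G. Kac, S.-S. Roan and M. Wakimoto, *Quantum reduction for affine superalgebras*, Comm. Math. Phys. 241 (2003).

[KW] V. G. Kac and M. Wakimoto, *Quantum reduction and representation theory of superconformal algebras*, Adv. Math. 185 (2004).

[K] B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978).

[L] H. Li, *Abelianizing vertex algebras*, Comm. Math. Phys. 259 (2005).

[LPTTW] K. Lu, Y.-N. Peng, L. Tappeiner, L. Topley and W. Wang, *Shifted twisted Yangians and finite W-algebras of classical type*, preprint, 2025.

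[LF] S. L. Lukyanov and V. A. Fateev, *Additional symmetries and exactly soluble models in two-dimensional conformal field theory*, Soviet Sci. Rev. A Phys. 15 (1990).

[MN] A. Molev and M. Nazarov, *Capelli identities for classical Lie algebras*, Math. Ann. 313 (1999).

[P1] A. Premet, *Special transverse slices and their enveloping algebras*, Adv. Math. 170 (2002).

[P2] A. Premet, *Enveloping algebras of Slodowy slices and the Joseph ideal*, J. Eur. Math. Soc. 9 (2007).

[TK] A. Tsuchiya and Y. Kanie, *Vertex operators in conformal field theory on $\mathbb P^1$ and monodromy representations of braid group*, Adv. Stud. Pure Math. 16 (1988).
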